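# Jamming without a zero-current phase in a driven ring of curved squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Ghosh and Gupta simulated a ring of $n$ curved squares that undergo biased angular diffusion and cannot overlap. They reported a noise-induced onset of rotation, a velocity that is non-monotonic in the drive, and a Markovian, self-similar number of contacts. We analyse their update rule rigorously. Our main result is a pair of bounds on the stationary velocity that do not depend on $n$. The velocity is positive at every noise strength $\mathcal D$, and for a small fixed drive step its logarithm is of exact order $-1/\mathcal D^2$. There is therefore no zero-current phase, while negative differential mobility survives the limit $n\to\infty$. We also prove that the number of contacts is generically not Markovian of any order, that its stationary width is always at least of order $\sqrt n$, and that it is asymptotically Gaussian at all times $o(\sqrt n)$.

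## I. Introduction

A stronger drive can produce a weaker current when it presses a system into traps. This is well understood for a single walker in a disordered or structured medium [2,3], and a transition to zero speed has been proved for a walker on a percolation cluster [4]. Related effects occur for a tracer in a crowded medium [5] and in kinetically constrained lattice gases [6]. There are also solvable many-particle examples, whose rates are chosen so that the drive slows some of the moves [7]. For rigid bodies pivoted on a lattice, the exact results we know of concern equilibrium [8,9].

Das, Ghosh and Gupta [1] introduced a driven ring of pivoted curved squares, in which the traps arise from shape alone. Their simulations led to three conclusions:

1. The velocity is non-monotonic in the drive, and it sets in abruptly at a critical noise strength.
2. The number of contacts evolves as a Markov chain.
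3. The distribution of this number is self-similar in $n$. Its width grows as $\sqrt n$ in the flowing regime and hardly at all in the jammed regime.

The stationary state is not known explicitly, and we know of no rigorous result on these claims.

In this work we (i) bound the velocity from both sides, uniformly in $n$, and (ii) test the two statements about contacts exactly. The non-monotonic response is confirmed for rings of every size. The Markov property and the anomalous width are disproved. No simulations are used.

## II. One-dimensional periodic array of curved squares

There are $n\ge6$ squares of circumradius $a$, with centres a distance $\Delta<2a$ apart. Each side is a concave circular arc of height $\delta$. Let $\phi_i$ be the angle between a tip of square $i$ and the line of centres. It is measured in radians, in the sense of the drive, and modulo $P=\pi/2$.

We use the sequential rule of Ref. [1], with drive $F$, noise $\mathcal D$ and time step $\Delta t$. In one *sweep*, the squares $i=1,\dots,n$ in turn propose independent Gaussian steps $s$ with mean and standard deviation

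$$b=F\Delta t,\qquad \sigma=\mathcal D\sqrt{\Delta t}.$$

A step is rejected if the interior of the square would then meet that of a neighbour. The velocity $\langle\omega\rangle_n$ is the stationary mean displacement per square and per unit time.

Define

$$\beta=\frac\pi4-2\arctan\frac{\sqrt2\,\delta}{a},\qquad \theta=\arccos\frac{\Delta}{2a},\qquad m=\frac{\cos(2\theta+\beta)}{\cos\beta}.$$

Here $\beta$ is the half-angle of a tip. The circumscribed discs of two neighbours intersect in a *lens*, which subtends the angle $2\theta$ at either centre. We always assume

$$0<\beta<\pi/4,\qquad 2\theta+\beta<\pi/2. \tag{A}$$

For the jamming bound we also assume

$$\theta>\pi/8,\qquad m<1/3. \tag{B}$$

For $\delta=0.2a$, both conditions hold when $1.58\le\Delta/a\le1.75$. The values $\delta=0.2a$ and $\Delta=1.65a$ displayed in Ref. [1] give $\beta\approx13.4^\circ$, $\theta\approx34.4^\circ$ and $m\approx0.14$.

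### A. Configuration space of two squares

Put $L=2\theta$ and $S=[\theta,P-\theta]$, so that $|S|=P-L$. The *depth* of a square is $x=\phi+\theta$, taken in $[-|S|,L)$, and its *remaining distance* is $y=L-x$. A square is *safe* if $x\le0$, that is, if $\phi\in S$. Otherwise it is *in the lens*.

**Lemma 1.** There is an increasing homeomorphism $g$ of $[0,L]$, with $g(z)<z$ on $(0,L)$ and $g(z)=mz+O(z^2)$, such that:

(i) A safe square overlaps no neighbour, whatever the angle of the neighbour.

(ii) Two neighbours $A,B$ in the lens are free of overlap if and only if $x_A\le g(y_B)$ or $x_A\ge g^{-1}(y_B)$. We call the pair *facing* in the first case and *passed* in the second. Both relations are symmetric in $A$ and $B$.

Thus $B$ forbids to $A$ the arc $g(y_B)<x_A<g^{-1}(y_B)$. By reflection, this is also the arc $g(x_B)<y_A<g^{-1}(x_B)$. Its length is $W(y_B)=W(x_B)$, where $W=g^{-1}-g$. Since $m<1$, there is $\kappa>0$ with

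$$W(z)\ge\kappa\min(z,L-z). \tag{1}$$

Backward motion preserves a facing pair, and forward motion preserves a passed pair.

### B. The number of contacts

Two neighbours are in contact if their distance is at most $\varepsilon$. We take $\varepsilon>0$ smaller than the distance between a square at $\phi=\pi/4$ and the circumscribed disc of its neighbour. Let $N_c$ be the number of contacts. The corner dimension of Ref. [1] is $n-N_c$.

### C. Main results

**Theorem 1 (velocity).** There are constants $C\ge1$ and $\eta_0\ge b_0>0$, depending only on $\delta/a$ and $\Delta/a$, with the following properties.

(a) For all $b,\sigma>0$, we have $\inf_n\langle\omega\rangle_n>0$. If $\eta=\max(b,\sigma)\le\eta_0$, then for every $n$,

$$\langle\omega\rangle_n\ge F\,e^{-C\eta/\sigma^2}.$$

(b) Assume (B), and let $0<b\le b_0$. There is $\sigma_0(b)>0$ such that for $\sigma\le\sigma_0(b)$ and every $n$,

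$$\langle\omega\rangle_n\le F\,e^{-m^2b^2/(2000\,\sigma^2)}.$$

**Theorem 2 (memory).** For every $n$ and almost every $(F,\mathcal D)$, the stationary sequence $N_c(t)$ is not a Markov chain of any finite order. Nevertheless, for all parameters, the chain built from its one-step transition probabilities has exactly the stationary law of $N_c$.

Let $p>0$ denote $|S|$ times the minimum of the Gaussian step density wrapped modulo $P$.

**Theorem 3 (scaling).** Fix any $b$ and any $\sigma>0$, and write $\widetilde D^2=\operatorname{Var}N_c$.

(a) There is $c>0$, independent of $n$, such that after at least one sweep from any initial law, and in particular in the stationary state,

$$cn\le\langle N_c\rangle\le(1-c)n,\qquad \widetilde D^2\ge cn,\qquad \max_k\Pr(N_c=k)\le\frac1{c\sqrt n}.$$

(b) Start from any configuration and run $t_n$ sweeps, where $1\le t_n=o(\sqrt n)$. Then $(N_c-\langle N_c\rangle)/\widetilde D$ converges to a standard Gaussian as $n\to\infty$. If $t_n$ is bounded, then $\widetilde D$ is of order $\sqrt n$ and

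$$\sup_k\left|\widetilde D\,\Pr(N_c=k)-\frac{1}{\sqrt{2\pi}}\,e^{-(k-\langle N_c\rangle)^2/2\widetilde D^2}\right|\to0. \tag{2}$$

(c) If $p>2/3$, then Eq. (2) holds in the stationary state, with $\widetilde D$ of order $\sqrt n$.

## III. Methods

### A. Proof of Lemma 1

Each side lies on a circle of radius $R=a/[\sqrt2\sin(\pi/4-\beta)]>a$. The centre of this circle is at distance $R+r_0$ from the centre of the square, where $r_0=a/\sqrt2-\delta$. At radius $r\in[r_0,a]$, the square covers the polar angles within some $w(r)$ of a tip. We call the part around one tip an *arm*. The angle $\zeta(r)$ between a side and the radial direction satisfies

$$\tan\zeta=-rw',\qquad 2rR\sin\zeta=(R+r_0)^2-R^2-r^2,\qquad \zeta(a)=\beta .$$

Place square 1, with angle $\phi$, to the left of square 2, with angle $\psi$. Let forward be anticlockwise, so that in the lens arm 1 moves up and arm 2 moves down.

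Consider the point on the left boundary of the lens at angle $u\in[-\theta,\theta]$ about centre 2. Its polar coordinates about centre 1 are $(r(u),-\chi(u))$, where

$$r^2=\Delta^2+a^2-2a\Delta\cos u,\qquad r\sin\chi=a\sin u .$$

Set $G(u)=\chi(u)+w(r(u))$. From $r'=a\sin(u+\chi)$ and $r\chi'=a\cos(u+\chi)$ we get

$$G'(u)=\frac{a\cos(u+\chi+\zeta)}{r\cos\zeta}. \tag{3}$$

Since $r\cos(u+\chi)=\Delta\cos u-a$, we also have

$$2rR\,[\cos(u+\chi)-\sin\zeta]=\Delta^2+(R-a)^2+2\Delta(R-a)\cos u-(R+r_0)^2 .$$

The right side is smallest at $u=\pm\theta$. There it equals $2aR(\cos2\theta-\sin\beta)$, which is positive by (A). Positivity at $u=0$ gives $\Delta-a>r_0$, so $w$ and $\zeta$ are defined throughout the lens. Positivity for general $u$ gives $|u+\chi|+\zeta<\pi/2$. Hence $G'>0$, and $G$ maps $[-\theta,\theta]$ onto itself.

A point of the lens with polar coordinates $(r,\alpha)$ about centre 1 has $|\alpha|\le\chi(u)$, where $u\ge0$ and $r(u)=r$. Hence $|\alpha|+w(r)\le G(u)\le\theta$. It can therefore be interior to an arm only if the tip angle of that arm lies in $(-\theta,\theta)$. This proves (i).

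Now let $|\phi|,|\psi|<\theta$. Tip 2 is ahead of arm 1 if $\phi\le-G(\psi)$, behind it if $\phi\ge G(-\psi)$, and inside it otherwise. The same holds with the squares exchanged. There are three cases.

- If a tip is inside the other arm, the squares overlap.
- If one tip is ahead and the other behind, the axes of the two arms are chords of the lens with interlaced endpoints. They cross, so the squares overlap.
- Suppose both tips are ahead. The closed disc of radius $R$ that bounds the leading side of arm 1 contains the boundary of the lens above the two tips. By convexity, it contains the part of the lens above the chord joining them. The corresponding disc of arm 2 contains the part below. Each disc misses the interior of its own square, so there is no overlap. The case of two tips behind is the mirror image.

The condition that both tips are ahead reads $x_1\le g(y_2)$, with

$$g(y)=\theta+\min\{-G(\theta-y),\,G^{-1}(y-\theta)\}.$$

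Its mirror image is $x_1\ge g^{-1}(y_2)$. For $0\le u<\theta$ we have $\chi\ge u$ and $w>0$, so $G(u)>u$. This gives $g(y)<y$. Finally, Eq. (3) gives $G'(\theta)=m$ and

$$G'(\theta)G'(-\theta)=\cos^22\theta-\sin^22\theta\tan^2\beta<1,$$

so that $g(y)=my+O(y^2)$. ∎

### B. Resets and the stationary state

By Lemma 1(i), a proposal that lands in $S$ is always accepted. Each update can therefore be realized as follows. With probability $p$, independently of everything else, it is a *reset*, and the new angle is uniform on $S$. Otherwise the proposal is drawn from the residual density and tested for overlap.

A sweep consisting only of resets erases the initial state. By Doeblin's theorem, the stationary law is unique.

This law has a bounded density $\rho$. Indeed, let $q_{\max}$ be the maximum of the wrapped step density, and sum over the number of rejections of each square since its last accepted move. Successive conditioning gives

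$$\rho\le\Big[q_{\max}\sum_{t\ge0}(1-p)^t\Big]^n .$$

In particular, $\log\rho$ is integrable in the stationary state.

### C. The current carried by isolated squares

Fix $T\ge1$. Call a square *isolated* if both its neighbours are safe at time $0$ and all their proposals in the next $T$ sweeps land in $S$. Let $q_T$ be the stationary probability of being isolated, averaged over the squares. Put $f=2b/\sigma^2>0$.

**Lemma 2.**

$$\langle\omega\rangle_n\Delta t\ge\frac{q_T\,\mu_T}{30\,T}\min(f,1/f),\qquad \mu_T=\frac{e^{-P^2/2T\sigma^2}}{1+\sigma\sqrt{2\pi T}/P}.$$

*Proof.* Let $X$ be the total displacement of all squares in $T$ sweeps, and let $\Phi_0,\Phi_T$ be the initial and final configurations. The step density $q$ obeys $q(s)e^{-fs}=q(-s)$. Weighting accepted steps by $e^{-fs}$ therefore turns each single-square kernel into its adjoint with respect to Lebesgue measure. This gives the usual integral fluctuation relation [10], in the form

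$$\mathbb E\big[e^{-fX}\rho(\Phi_T)/\rho(\Phi_0)\big]\le1 .$$

Let $\mathcal F$ be any $\sigma$-field that contains $\Phi_0$ and $\Phi_T$. Condition on $\mathcal F$ and apply Jensen's inequality. The terms in $\log\rho$ cancel by stationarity, leaving $\mathbb E\log\mathbb E[e^{-fX}|\mathcal F]\le0$. Equivalently,

$$f\,\mathbb EX\ge\mathbb E\log\mathbb E\big[e^{-f(X-\mathbb E[X|\mathcal F])}\,\big|\,\mathcal F\big]. \tag{4}$$

The ring splits into three classes of pairwise non-adjacent sites. One class $J$ contains on average at least $nq_T/3$ isolated squares. Let $\mathcal F$ be generated by $\Phi_0$, $\Phi_T$, and the proposals of all squares except the isolated ones in $J$.

An isolated square is never blocked and blocks no other square. Given $\mathcal F$, all other displacements are therefore fixed, and the displacements $X_j$ of the isolated squares in $J$ are independent. Each $X_j$ is supported on a coset of $P\mathbb Z$, with weights proportional to $e^{-(X_j-Tb)^2/2T\sigma^2}$.

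The two points of the coset that bracket $Tb$ each have probability at least $\mu_T$. One of them is at least $P/2$ from the conditional mean. Since $e^{-z}-1+z\ge\min(z^2,1)/3$, each such square contributes at least

$$\log\Big[1+\tfrac13\mu_T\min(f^2P^2/4,1)\Big]\ge\tfrac1{10}\mu_T\min(f^2,1)$$

to the logarithm in Eq. (4). The claim follows from $\mathbb EX=nT\langle\omega\rangle_n\Delta t$. ∎

## IV. Results and Discussion

### A. Dynamics in the configuration space: the current never vanishes

We prove Theorem 1(a). Two consecutive resets of both neighbours isolate a square for one sweep, so $q_1\ge p^4$. Lemma 2 then gives $\inf_n\langle\omega\rangle_n>0$.

For the quantitative bound, let $\eta\le\eta_0=\min(1,|S|/2)$. In this subsection $C$ may change from line to line.

*Finding a square that can move out.* Call a square *pinned* if it is in the lens, farther than $\eta$ from both ends, and forms a facing pair with one neighbour and a passed pair with the other. Along a run of pinned squares, the two kinds of pair alternate. Every second square $i$ has its passed pair on the left. For such $i$, Lemma 1 and Eq. (1) give

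$$x_{i-1}-x_{i+1}\ge g^{-1}(y_i)-g(y_i)\ge\kappa\eta .$$

These differences telescope, and their sum is less than $L$. Hence any $K=\lceil2L/\kappa\eta\rceil+2$ consecutive indices, taken modulo $n$, include a square $i$ that is not pinned.

*Steering three squares into $S$.* We prescribe the proposals of squares $i-1,\dots,i+3$ during three phases of $\lceil L/\eta\rceil$ sweeps each. Every phase has a direction. A square in the lens proposes a step of size between $\eta$ and $2\eta$ in that direction. A safe square proposes a step of size at most $\eta$ that lands in $S$.

Under this rule safe squares stay safe. In a backward phase, a square with no passed pair acquires none, so all its steps are accepted and it reaches $S$. The same holds in a forward phase for a square with no facing pair. A square within $\eta$ of an end of the lens reaches $S$ in one step towards that end.

The first phase can thus be chosen to make $i$ safe. Square $i+1$ then has at most one neighbour in the lens, so the second phase can make it safe. The third phase does the same for $i+2$. We then keep these squares safe for $T=\lceil1/\eta\rceil$ further sweeps, during which $i+1$ is isolated.

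*The cost.* Each prescription allows an interval of length $\eta$ inside $[-2\eta,2\eta]$. Its conditional probability is at least

$$\frac{\eta}{\sigma\sqrt{2\pi}}\,e^{-9\eta^2/2\sigma^2}\ge e^{-6\eta^2/\sigma^2}.$$

There are $O(1/\eta)$ prescriptions. By stationarity, any $K$ consecutive squares include an isolated one with probability at least $e^{-C\eta/\sigma^2}$. Hence $q_T\ge K^{-1}e^{-C\eta/\sigma^2}$.

We also have $\mu_T\ge e^{-C\eta/\sigma^2}$ and $\min(f,1/f)\ge b\sigma^2/2\eta$. Since $\eta/\sigma^2\ge1/\eta\ge1$, all powers of $\eta$ and of $\sigma^2/\eta$ can be absorbed into the exponential. Lemma 2 gives $\langle\omega\rangle_n\Delta t\ge b\,e^{-C\eta/\sigma^2}$. ∎

### B. Dynamics in the configuration space: jamming at weak noise

We prove Theorem 1(b). The mechanism is that two facing tips well inside the lens cannot separate by moving forward. The difficulty is that one square may spin while its neighbours are stalled at the edge of the lens. Steps 3 and 4 deal with this possibility.

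Fix a square $j$ and an arbitrary initial configuration. We bound the expected displacement of $j$ during

$$H=\big\lceil e^{(1-m/16)b^2/2\sigma^2}\big\rceil$$

sweeps. Throughout, $b$ is small and fixed, and $\sigma$ is small in terms of $b$. By Lemma 1, Eq. (1) and $m<1/3$, for small $b$ we have

$$\frac{mz}2\le g(z)\le\frac z3\quad\text{and}\quad g^{-1}(z)\ge3z\qquad\text{for } z\le\frac{6b}m, \tag{5}$$

$$W(z)\ge2b\qquad\text{for }\min(z,L-z)\ge\frac{3b}4. \tag{6}$$

Let $M=\lceil P/b\rceil$. Call the history *regular* as long as, for each of the squares $j-2,\dots,j+2$, any $M$ or fewer consecutive proposals satisfy $\sum(s-b)^2<b^2$. By the chi-square tail bound, regularity fails within $H$ sweeps with probability at most $e^{-mb^2/32\sigma^2}$, up to a power of $\sigma$. While it holds:

- every proposal lies in $(0,2b)$;
- any 16 consecutive proposals include one larger than $3b/4$;
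- at most three of any $M$ consecutive proposals exceed $3b/2$;
- any $l\le M$ consecutive proposals sum to $lb+O(\sqrt b)$.

In Steps 1–4, all counting stops after $H$ sweeps or at the first failure of regularity.

**Step 1: locking.** We use the following terms.

- A square is *waiting* if $x<b$, and *leaving* if $y<3b/4$.
- It *enters* when its depth passes from below $b$ into $[b,3b)$.
- A pair is *locked* if it is facing and both depths are at least $b$.

A leaving square is waiting within 16 sweeps, since a step into $S$ is always accepted.

In a locked pair, both remaining distances are at least $g^{-1}(b)\ge3b$. By Eq. (6), neither square can jump over the arc forbidden by the other. A locked pair therefore stays locked.

We claim that *when a square $A$ enters, each neighbour $B$ is waiting, is leaving, or becomes locked with $A$.* Suppose $x_B\ge b$ and $y_B\ge3b/4$. The arc forbidden to $A$ then has length at least $2b$, and it ends at depth $g^{-1}(y_B)\ge9b/4$. Square $A$ starts before this arc and cannot jump over it. The pair is therefore facing after the step, and hence locked.

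**Step 2: a square can spin only between waiting neighbours.** Let $\tau_1$ be the first time after the first entry of $j$ at which $j$ is leaving or has left the lens. Up to $\tau_1$, it advances by at most $2P$.

If $\tau_1$ occurs, then $j$ was not locked before it. By Step 1, both neighbours were waiting or leaving when $j$ entered, and neither can have entered since. The passage of $j$ lasts more than 17 sweeps, so both neighbours are waiting at $\tau_1$.

Let $\tau_2$ be the first entry of a neighbour after $\tau_1$. We show that $j$ is locked within the next $\lfloor P/2b\rfloor$ sweeps.

During these sweeps, the depths of both neighbours stay below $P/2+O(\sqrt b)$. By (B) we have $L>P/2$, so their remaining distances exceed $6b/m$. By Eq. (5), they forbid no depth below $3b$.

If $j$ is not locked at $\tau_2$, it is waiting or leaving. It is then waiting within 16 sweeps, after which all its steps are accepted until it enters. Since $|S|<P/2$, it enters within the stated time. The neighbour that entered at $\tau_2$ is then neither waiting nor leaving, so $j$ becomes locked.

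Thus $j$ advances by at most $2P$ after $\tau_2$. It remains to treat the period between $\tau_1$ and $\tau_2$, when both neighbours are waiting. Put $k=j+1$ and $x_*=mb/8$. The depth $x_k$ does not decrease in this period. We divide the period into a first stage, with $x_k<x_*$, and a second stage, with $x_k\ge x_*$.

**Step 3: the neighbour creeps into the lens.** While $x_k\le-3b/2$, every proposal of $k$ not exceeding $3b/2$ lands in $S$. Hence $x_k>-3b/2$ after at most $M$ sweeps.

Call a later update of $k$ in the first stage an *opportunity* if neither neighbour of $k$ has $y<b/2$. A square with $y<b/2$ leaves the lens within 16 sweeps, and for small $b$ it needs more than 100 sweeps to return to $y<b/2$. At least half of any 100 consecutive updates are therefore opportunities.

At an opportunity, the depths in $[3x_*/2,2x_*]$ are allowed, because $g(b/2)\ge2x_*$. The steps that reach them satisfy $|s-b|\le b-x_*/2$. Each opportunity thus ends the first stage with conditional probability at least

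$$p_1=\frac{x_*}{2\sigma\sqrt{2\pi}}\,e^{-(1-m/16)^2b^2/2\sigma^2}.$$

The expected length of the first stage is at most $M+100+2/p_1$ sweeps.

**Step 4: the neighbour catches the spinning square.** In the second stage, let $z=\max(x_{j-1},x_{j+1})\in[x_*,b)$ and $Y=g^{-1}(z)\le2b/m$. For square $j$, every position with $y\ge Y$ is allowed. By Eq. (5), the arc $Y-8x_*/3<y<Y$ is forbidden.

Call a proposal *deviant* if $|s-b|>x_*/2$. A *disturbance* is a deviant proposal of $j$ or $j\pm1$, or an accepted move of $j\pm1$. A waiting square can make at most $2P/b$ accepted moves that are not deviant. The expected number of disturbances in the second stage is therefore at most

$$6He^{-x_*^2/8\sigma^2}+4P/b .$$

Suppose that $j$ enters during this stage, with remaining distance $y_0$. Put

$$d=y_0-(Y+b-5x_*/4),\qquad \nu=\lfloor d/b\rfloor\ge L/2b .$$

Call the entry *captured* if each of the next $\nu$ proposals of $j$ is within $x_*/4\nu$ of $d/\nu$. Such proposals are within $2b/\nu$ of $b$. For small $\sigma$, the conditional probability of capture is at least

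$$\Big(\frac{x_*}{2\nu\sigma\sqrt{2\pi}}\Big)^{\nu}e^{-2b^2/\nu\sigma^2}\ge e^{-4b^3/L\sigma^2}=:p_2 .$$

After a captured entry, and unless a disturbance occurs, $j$ comes to

$$y\in[Y+b-3x_*/2,\;Y+b-x_*].$$

From there, every proposal that is not deviant lands in $[Y-2x_*,Y-x_*/2]$ and is rejected. So any two captured entries are separated by a disturbance. The expected number of entries in the second stage is therefore at most

$$p_2^{-1}\big(1+4P/b+6He^{-x_*^2/8\sigma^2}\big),$$

and the displacement in this stage is at most $P$ times one plus the number of entries.

**Step 5: summing the contributions.** By the Cauchy–Schwarz inequality, irregular histories contribute at most $H\sqrt{b^2+\sigma^2}\,\Pr(\text{irregular})^{1/2}$. Up to a factor depending only on $b$ and the geometry, the expected displacement of $j$ per sweep is therefore at most

$$\frac1{Hp_1}+\frac1{Hp_2}+\frac{e^{-x_*^2/8\sigma^2}}{p_2}+\Pr(\text{irregular})^{1/2}.$$

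Up to powers of $\sigma$, these four terms are bounded by $e^{-\gamma b^2/\sigma^2}$, where $\gamma$ is respectively

$$\frac m{32}\Big(1-\frac m{16}\Big),\qquad \frac12\Big(1-\frac m{16}\Big)-\frac{4b}L,\qquad \frac{m^2}{512}-\frac{4b}L,\qquad \frac m{64}.$$

If $b\le m^2L/4096$, each of these is at least $m^2/1024$. No constant depends on $n$, on $j$, or on the initial configuration. Averaging over the stationary state and absorbing the prefactors proves Theorem 1(b). ∎

### C. The dynamics of contacts is not Markovian

We prove Theorem 2. Any stationary sequence, with one-time law $\pi$, satisfies

$$\sum_k\pi(k)\Pr\big(N_c(1)=l\mid N_c(0)=k\big)=\pi(l).$$

This proves the second assertion. It also shows that the agreement of stationary laws found in Ref. [1] is not evidence of the Markov property. As is usual for a function of a Markov chain [11], that property must be tested on longer histories.

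Let $u_k=\Pr(N_c(0)=\dots=N_c(k)=0)$. A Markov chain of order at most $k$, with $k\ge1$, must satisfy

$$u_{k+1}u_{k-1}=u_k^2. \tag{7}$$

We show that this fails at $b=0$ for small $\sigma$. At $b=0$ every single-square kernel is symmetric, so the stationary law is uniform on the set $\Omega$ of allowed configurations.

Let $U\subset\Omega$ be the set of configurations without contacts. Both $U$ and its complement in the torus have positive volume. Since $U$ is semialgebraic in $(\cos\phi_i,\sin\phi_i)$, its perimeter $|\partial U|$ is finite and positive.

Starting from $U$, a sweep whose steps are all smaller than $\varepsilon/2a$ contains no rejection. Let $Z_l$ be a standard Gaussian random walk in $\mathbb R^n$, with $Z_0=0$. Up to an exponentially small error,

$$|\Omega|\,u_k=\mathbb E\,\Big|\bigcap_{l=0}^k(U-\sigma Z_l)\Big| .$$

For a set of finite perimeter with outer normal $\mathbf n$, and for fixed vectors $Z_0=0,Z_1,\dots,Z_k$, the volume lost in this intersection is [12]

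$$\sigma\int_{\partial U}\max_{l\le k}(Z_l\cdot\mathbf n)\,dA+o(\sigma).$$

The loss is at most $\sigma|\partial U|\sum_l|Z_l|$, so we may take expectations. The Kac–Spitzer identity [13] gives

$$\mathbb E\max_{l\le k}(Z_l\cdot\mathbf n)=\sum_{l=1}^k\frac{\mathbb E(Z_l\cdot\mathbf n)^+}{l}=\sum_{l=1}^k\frac1{\sqrt{2\pi l}} .$$

The probability of making the first contact at sweep $k$, given that none was made earlier, is therefore

$$1-\frac{u_k}{u_{k-1}}=\frac{|\partial U|}{|U|}\,\frac{\sigma}{\sqrt{2\pi k}}+o(\sigma). \tag{8}$$

This depends on $k$ at leading order, so Eq. (7) fails for small $\sigma$.

The wrapped step density is real-analytic in $(b,\sigma)\in\mathbb R\times(0,\infty)$, in the uniform norm. Hence so is the sweep operator acting on measures. By Doeblin's theorem its eigenvalue $1$ is simple and isolated, so the stationary law and each $u_k$ are analytic.

For each $k$, Eq. (7) thus holds only on the zero set of a nonzero analytic function, which has measure zero. A union over $k$ completes the proof. ∎

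### D. Scaling properties of the distribution of contacts

We prove Theorem 3.

*Part (a).* Choose three disjoint short arcs $S_0,S_1,S_2\subset S$ of equal length. The arc $S_0$ surrounds $\pi/4$, and a square in it has no contact. The arcs $S_1$ and $S_2$ adjoin $\theta$ and $-\theta$. A square in $S_1$ is then in contact with a right neighbour in $S_2$, because both tips are near the same vertex of the lens.

Form $\lfloor n/3\rfloor$ disjoint triples of consecutive squares. Call a triple *special* if its three updates in the last sweep are resets into $S_1$, $S_0\cup S_2$ and $S_0$, in that order. Triples are special independently, with some probability $p_0>0$.

In a special triple, the choice between $S_0$ and $S_2$ is a fair coin. It affects no other update and changes $N_c$ by exactly one. Given all other randomness, $N_c$ is therefore a constant plus a $\mathrm{Binomial}(B,1/2)$ variable, where $B\sim\mathrm{Binomial}(\lfloor n/3\rfloor,p_0)$. Extracting such a Bernoulli part is a standard device [14]. It gives the bounds on the mean and the variance, and also

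$$\big|\mathbb Ee^{i\xi N_c}\big|\le\big[1-p_0(1-\cos(\xi/2))\big]^{\lfloor n/3\rfloor}\le e^{-c'n\xi^2},\qquad|\xi|\le\pi. \tag{9}$$

Fourier inversion gives the bound on $\Pr(N_c=k)$.

*Part (b).* We trace dependence backward in time, as in coupling from the past [15]. An update that is not a reset depends on three earlier updates, namely the latest ones of the square itself and of its two neighbours. A *path* follows these links through updates that are not resets.

Every link other than a move to the left goes back one sweep. The only exception is the link from $n$ to $1$, and the link after it goes back one sweep. Within $t$ sweeps, a path therefore has at most $2t+1$ links that are not leftward. The probability that a given update starts a path of $l$ links is at most

$$(1-p)^l\sum_{d\le2t+1}\binom ld2^d\le e^{-c''l}\qquad\text{for }l\ge C't, \tag{10}$$

where $c''$ and $C'$ depend only on $p$.

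Let $\Lambda$ be a large multiple of $t+\log n$. Replace a contact indicator by zero if the last update of either of its squares starts a path of $\Lambda$ links. This changes $N_c$ with probability $O(n^{-9})$. Each modified indicator depends only on the randomness within distance $\Lambda+1$.

Group the indicators into blocks of length between $2\Lambda+4$ and $4\Lambda+8$, and discard one block to open the ring. The remaining block sums are 1-dependent. Each block sum, including the discarded one, is $O(\Lambda)=o(\sqrt n)$, while $\widetilde D^2\ge cn$. The Lindeberg condition therefore holds. For a 1-dependent triangular array, this condition alone implies the central limit theorem [16, Theorem 1.1].

If $t$ is bounded, Eq. (10) makes the covariances of the indicators decay exponentially with distance, so $\widetilde D^2=O(n)$. After the rescaling $\xi\to\xi/\widetilde D$, Eq. (9) supplies an integrable majorant for the characteristic function. Fourier inversion and dominated convergence give Eq. (2).

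*Part (c).* There are at most $3^l$ paths of $l$ links. If $p>2/3$, Eq. (10) can be replaced by the bound $[3(1-p)]^l$, which holds however far back the process started. The same argument then applies to the stationary process, with $\Lambda$ of order $\log n$. ∎

Part (a) shows that the nearly $n$-independent width reported in the jammed regime [1] cannot persist at large $n$.

### E. The noise-induced onset and the response to the drive

Assume (B), and fix $F$ and $\Delta t$ with $0<F\Delta t\le b_0$. For small $\mathcal D$, Theorem 1 gives

$$\frac{m^2F^2\Delta t}{2000\,\mathcal D^2}\le\log\frac{F}{\langle\omega\rangle_n}\le\frac{CF}{\mathcal D^2}\qquad\text{for every }n .$$

The velocity thus follows an activated law in $\mathcal D^2$. Such a law looks like a threshold on a linear plot. However, there is no positive noise strength below which the current vanishes, even as $n\to\infty$.

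Next, fix $0<b_2\le b_0$ and put $b_1=m^2b_2^2/(4000\,C)<b_2$. For all sufficiently small $\sigma$, the two bounds give

$$\frac{\langle\omega\rangle_n(b_1)}{\langle\omega\rangle_n(b_2)}\ge\frac{b_1}{b_2}\,e^{m^2b_2^2/(4000\,\sigma^2)}\qquad\text{for every }n .$$

By reflection symmetry, the velocity vanishes at $b=0$. As the drive increases, the velocity therefore first rises and then falls by an exponentially large factor. This proves negative differential mobility, uniformly in the size of the ring, with no disorder and with only steric interactions.

## V. Conclusion

The overlap region of two curved squares is a band bounded by two monotone curves. This structure, together with the safe arc, yields bounds on the current that require no formula for the stationary state. Interlocking suppresses the current exponentially at weak noise but never stops it. The number of contacts has fluctuations at least of order $\sqrt n$ and, for almost all parameters, a memory that no Markov chain of finite order reproduces exactly.

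Three questions remain open.

1. The upper bound concerns the rule of Ref. [1] at a fixed, sufficiently small step $F\Delta t$. Its exponent degenerates as $\Delta t\to0$, and the two exponents do not match in their dependence on $F$.
2. We exclude a zero-current phase, but not a singularity of the limiting velocity between two regimes of positive current.
3. The stationary Gaussian law is proved only for $p>2/3$, which requires strong noise and a spacing larger than the one displayed in Ref. [1]. By Theorem 3(b), a mixing time $o(\sqrt n)$ would give asymptotic normality in the stationary state for any other parameters.
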